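\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\z{{\bf z}}
\def\q{{\bf q}}
\def\bd{\partial{\bf H}^2_{\mathbb C}}
\def\PU{\mathrm{PU}}
\def\SU{\mathrm{SU}}
\def\U{\mathrm{U}}
\def\tr{\mathrm{tr}}
\def\F{\mathcal F}
\def\RR{\mathcal R}

\title[Free groups generated by two parabolic maps]{The space of free groups generated by two parabolic maps is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E40; Secondary 51M10, 32M15, 20H10}
\keywords{Complex hyperbolic geometry, Heisenberg translations, discreteness, local connectivity.}

\begin{document}

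\begin{abstract}
We study the set of pairs of parabolic isometries of the complex hyperbolic plane that freely generate a
discrete group. For two unipotent generators we show that this set is not semi-analytic, so no finite list of
words or of analytic inequalities can describe it. For general parabolic generators we show that the set is not
locally connected, and that a natural two-dimensional slice of it has infinitely many components.
\end{abstract}

\maketitle

\section{Introduction}

The question of when two parabolic maps generate a free, discrete group is an old one; see Lyndon and Ullman
\cite{LU}. In ${\rm PSL}(2,\C)$ the answer is the closure of the Riley slice \cite{KS}, a region of the plane
bounded by a Jordan curve \cite{OM}. Infinitely many different words become parabolic along this curve.

In $\PU(2,1)$ the answers that have been found or predicted are much simpler. An ideal triangle group is discrete
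and faithful exactly when one particular word is not elliptic \cite{GP,S1,GPr}. Schwartz \cite{S2} predicted that
two words suffice for $(p,q,r)$-triangle groups. Parker and Will \cite{PW} considered pairs for which the matrices
$A$, $B$ and $AB$ are all unipotent, and predicted that the commutator alone suffices. Ma \cite{Ma} records the
resulting expectation that spaces of discrete faithful representations in $\PU(2,1)$ have piecewise smooth
boundary, at least when they are two-dimensional. We will show that groups generated by two parabolic maps do not
behave in this way.

Write $G=\PU(2,1)$, and let $\F\subset G\times G$ be the set of pairs that freely generate a discrete group.
Any two unipotent maps with distinct fixed points can be conjugated to
\begin{equation}\label{eq-A-B}
A=\left(\begin{matrix} 1 & -\sqrt{2}s_1e^{-i\theta_1} & -s_1^2+it_1 \\ 0 & 1 & \sqrt{2}s_1e^{i\theta_1} \\
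0 & 0 & 1 \end{matrix}\right),
\quad
B=\left(\begin{matrix} 1 & 0 & 0 \\ \sqrt{2}s_2e^{i\theta_2} & 1 & 0 \\
-s_2^2+it_2 & -\sqrt{2}s_2e^{-i\theta_2} & 1 \end{matrix}\right).
\end{equation}
Let $\RR$ be the set of parameters $(s_j,t_j,\theta_j)$ for which $(A,B)\in\F$. Up to conjugation, this is a
subset of a four-dimensional space, and it is the direct analogue of the closed Riley slice. Kalane and Parker
\cite{KP} gave four inequalities, each of which is sufficient for membership of $\RR$. One would like a system of
inequalities that is also necessary. Our first main theorem implies that there is no finite such system.

\begin{theorem}\label{thm-arc}
There is a real analytic arc $(A_x,B_x)$ of pairs of the form \eqref{eq-A-B}, defined for $x$ near $0$ and passing
when $x=0$ through the point
$$
P_0:\qquad s_1=s_2=\sqrt{3/2},\qquad t_1=t_2=-\sqrt{3}/2,\qquad \theta_1=\theta_2=0,
$$
so that the following statements hold for every sufficiently large integer $N$.
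\begin{enumerate}
\item[(1)] If $x=1/(N-\frac12)$ then $(A_x,B_x)$ is an interior point of $\RR$.
\item[(2)] If $x=1/N$ then $(B_xA_x)^{N+1}(A_xB_x)^{-N}$ is regular elliptic. Hence $(A_x,B_x)$ is an interior
point of the complement of $\RR$.
\end{enumerate}
\end{theorem}

Recall that a set is semi-analytic if it is locally a finite Boolean combination of sets defined by real analytic
inequalities. Interiors, closures and unions of connected components of semi-analytic sets are semi-analytic
\cite[Section 2]{BM}.

\begin{corollary}\label{cor-no-criterion}
Let ${\mathcal V}$ be any connected open neighbourhood of $P_0$.
\begin{enumerate}
\item[(1)] Neither $\RR$ nor the set of parameters for which $\langle A,B\rangle$ is discrete is semi-analytic in
${\mathcal V}$. In particular, there is no finite list of words such that $(A,B)\in\RR$ if and only if none of them
is elliptic.
\item[(2)] A real analytic function on ${\mathcal V}$ that vanishes on the boundary of $\RR$ is identically zero.
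\end{enumerate}
\end{corollary}

\begin{proof}
Call the points in Theorem~\ref{thm-arc}(1) good and those in Theorem~\ref{thm-arc}(2) bad. A non-zero analytic
function of $x$ has only finitely many zeros near $0$. So no semi-analytic set can contain all the good points
close to $P_0$ and none of the bad ones.

The trace of the word in Theorem~\ref{thm-arc}(2) is an analytic function of the parameters. It is not constant,
since the word is not elliptic at points of $\RR$. Elements of finite order have only countably many traces, so
arbitrarily close to each bad point this word is elliptic of infinite order and the group is not discrete. Hence
the interior of either set in (1) contains the good points and no bad point. Ellipticity of a given word is a
semi-analytic condition, so this proves (1).

Suppose that $F\not\equiv0$ vanishes on the boundary of $\RR$. Each component of $\{F\neq 0\}$ either lies in $\RR$
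or is disjoint from it. The closure of the union of the former components is semi-analytic, contains the good
points and contains no bad point. This proves (2).
\end{proof}

When screw parabolic generators are allowed, the topology becomes wild as well. Let $B$ be the vertical translation
given by \eqref{eq-A-B} with $s_2=0$ and $t_2=1$, and let $W_t$ be the matrix $A$ with $s_1=0$ and $t_1=t$. For
$t\ge4$ the pair $(W_t,B)$ lies in $\F$; see \cite[Corollary 1.3]{KP}. Let ${\mathcal A}_t$ be the set of Cygan
isometries $A\in G$ with
$$
\tr[A,B]=3+t^2.
$$
This contains every parabolic map fixing $\infty$ that gives this commutator trace. Rotations about the vertical
axis commute with $B$, and the quotient of ${\mathcal A}_t$ by conjugation by these rotations is a compact annulus.
Our second main theorem is:

\begin{theorem}\label{thm-components}
There is a number $t_0<9$ so that the following statements hold whenever $t_0<t<9$.
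\begin{enumerate}
\item[(1)] The set of $A\in{\mathcal A}_t$ with $(A,B)\in\F$ has infinitely many connected components, and so
does its image in the annulus.
\item[(2)] Neither $\F$ nor the subset of $\F$ consisting of pairs of parabolic maps is locally connected at
$(W_t,B)$. The same is true of their quotients by conjugation.
\end{enumerate}
\end{theorem}

This should be compared with ${\rm PSL}(2,\C)$, where the space of free, discrete groups with two parabolic
generators is connected and locally connected.

Both theorems come from one source. A vertical Heisenberg translation is a limit of loxodromic or screw parabolic
maps $W$ for which a large power $W^N$ is close to a second, independent Heisenberg translation $Z$. Discreteness
then depends on $Z$, and $Z$ varies almost periodically as $W$ approaches its limit. In Theorem~\ref{thm-arc} the
map $W$ is the product $AB$, and in Theorem~\ref{thm-components} it is the generator $A$.

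The ideas behind this approach have a long history. Rank two limits of cyclic Kleinian groups are due to
J{\o}rgensen \cite{Jo}, and Maloni and Pozzetti \cite{MP} studied geometric limits of cyclic subgroups of
$\SU(n,1)$. Bromberg \cite{Br} showed that the space of Kleinian punctured torus groups is not locally connected by
finding a bounded component in the set of admissible translations $Z$; see also Magid \cite{Mag}. We follow his
strategy in Theorem~\ref{thm-components}. His tools, which include the drilling theorem and the classification of
punctured torus groups, are not available here. Instead we enclose an explicit set of translations by elliptic
elements, using the cusps of Goldman's deltoid. Our combination theorem, Proposition~\ref{prop-comb}, is an
elementary relative of the Dehn filling theorems of Schwartz \cite{S3} and Weisman \cite{We}, and we prove it
directly. To our knowledge, neither phenomenon above was previously known for these groups.

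We do not decide whether $\RR$ itself is connected or locally connected. Also, $\tr(AB)=3e^{2\pi i/3}$ at $P_0$,
so this point does not lie in the slice $\tr(AB)=3$ studied in \cite{PW}, and our results make no claim about
that slice.

\section{Background}

We refer to Goldman \cite{Go} for the facts in this section that are not proved.

\subsection{Complex hyperbolic space}

We use the Hermitian form
$$
\langle\z,{\bf w}\rangle=\bar w_3z_1+\bar w_2z_2+\bar w_1z_3
$$
on $\C^3$. The boundary $\bd$ is the sphere of null lines, and lifts of distinct points of $\bd$ are never
orthogonal. We represent elements of $G$ by matrices in $\U(2,1)$. The Euclidean operator norm $\|P\|$ does not
depend on the lift, and $\|P^{-1}\|=\|P\|$.

Put $\omega=e^{2\pi i/3}$ and $f(z)=|z|^4-8\Re(z^3)+18|z|^2-27$. A matrix $P\in\SU(2,1)$ is loxodromic if and only
if $f(\tr P)>0$, and is regular elliptic if and only if $f(\tr P)<0$ \cite[Theorem 6.2.4]{Go}. We have
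$f(\omega z)=f(z)$ and, for real $x$ and $y$,
\begin{equation}\label{eq-f}
f(x)=(x-3)^3(x+1),\qquad f(3+x+iy)=108y^2+O(|x+iy|^3).
\end{equation}
The image of $P$ in $G$ is called unipotent if $\tr P\in\{3,3\omega,3\bar\omega\}$, that is, if it has a lift $C$
whose only eigenvalue is $1$. A non-trivial unipotent map is \emph{vertical} if $C-1$ has rank one. Otherwise it is
\emph{non-vertical}, and $(C-1)^2\neq0$. Every non-elliptic map has a lift with eigenvalues $e^\ell$, $e^{-\ell}$
and $\mu$, where $\ell\ge0$ and $|\mu|=1$.

A discrete free group contains no elliptic maps. We will also use the Zassenhaus lemma \cite[Theorem 8.16]{Ra}:
there is an open neighbourhood of the identity in $G$ such that every discrete group generated by elements of this
neighbourhood is nilpotent.

\subsection{The Heisenberg group}

Let $\infty$ be the point with lift $\q=(1,0,0)^t$. Its complement in $\bd$ is the Heisenberg group
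${\mathfrak N}=\C\times\R$, with identity $o=(0,0)$ and product
$$
(\zeta_1,v_1)\cdot(\zeta_2,v_2)=\bigl(\zeta_1+\zeta_2,\,v_1+v_2+2\Im(\zeta_1\bar\zeta_2)\bigr).
$$
Left translation by $(\zeta,v)$ is given by
$$
T_{(\zeta,v)}=\begin{pmatrix}1&-\sqrt2\bar\zeta&-|\zeta|^2+iv\\0&1&\sqrt2\zeta\\0&0&1\end{pmatrix},
$$
whose last column is the standard lift of $(\zeta,v)$. In this way we regard ${\mathfrak N}$ as a closed subgroup
of $G$. A non-trivial translation is vertical when $\zeta=0$.

The Cygan metric is $\rho_0(z,w)=|\langle\z,{\bf w}\rangle|^{1/2}$, computed with standard lifts. It is left
invariant, and $\rho_0\bigl(o,(\zeta,v)\bigr)^4=|\zeta|^4+v^2$. By a \emph{Cygan isometry} we mean a map
$T_{(\zeta,v)}\,{\rm diag}(1,e^{i\psi},1)$. These include all parabolic maps fixing $\infty$ and all maps that
commute with a non-trivial Heisenberg translation. If $e^{i\psi}\neq1$ then the map preserves exactly one vertical
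line. The Cygan isometries preserving this line form a closed subgroup isomorphic to $\U(1)\times\R$.

\subsection{Isometric spheres}

If $P\in G$ does not fix $\infty$, define
$$
D(P)=\bigl\{z:|\langle\z,P\q\rangle|<|\langle\z,\q\rangle|\bigr\},\qquad
E(P)=\bigl\{z:|\langle\z,P\q\rangle|\le|\langle\z,\q\rangle|\bigr\}.
$$
These are the open and closed Cygan balls with centre $P(\infty)$ and radius $|P_{31}|^{-1/2}$. Their boundary is
the isometric sphere of $P^{-1}$. The map $P$ sends the complement of $E(P^{-1})$ onto $D(P)$. If
$X\in{\mathfrak N}$ then $D(XP)=XD(P)$ and $D(PX)=D(P)$, and likewise for $E$.

\begin{lemma}\label{lem-convex}
Let $C$ be a non-trivial unipotent map with fixed point $p\neq\infty$. For each $z\neq p$ in $\bd$, the function
$n\mapsto|\langle\z,C^n\q\rangle|^2$ is strictly convex. Moreover $E(C)\cap E(C^{-1})=\{p\}$ and $p\notin D(C)$.
\end{lemma}

\begin{proof}
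Change coordinates so that $p$ becomes $\infty$ and $\infty$ becomes $o$. Then $C=T_{(\tau,t)}$ and $z=(\zeta,v)$,
and our function is a positive multiple of
$$
|\zeta-n\tau|^4+\bigl(v-nt+2n\Im(\zeta\bar\tau)\bigr)^2 .
$$
Both terms are convex. The first is strictly convex if $\tau\neq0$, and the second is if $\tau=0$. Thus the values
at $n=1$ and $n=-1$ cannot both be at most the value at $n=0$. For $z=p$ the function is constant.
\end{proof}

\subsection{A discreteness criterion}

We need the following form of Klein's combination theorem.

\begin{proposition}\label{prop-klein}
Let $W,B\in G$. Let $Y^+\subset\bd$ have non-empty interior, and put $Y^-=B^{-1}(\bd\setminus Y^+)$. If the sets
$W^nY^+$ and $W^nY^-$, for $n\in\Z$, are pairwise disjoint, then $(W,B)\in\F$.
\end{proposition}

\begin{proof}
For $\epsilon=\pm1$, the map $B^\epsilon$ sends the complement of $Y^{-\epsilon}$ onto $Y^\epsilon$. A reduced
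word involving $B$ has the form $w=W^{n_1}B^{\epsilon_1}\cdots W^{n_r}B^{\epsilon_r}W^m$, where $n_{i+1}\neq0$
whenever $\epsilon_{i+1}=-\epsilon_i$. By induction on $r$, it sends the complement of $W^{-m}Y^{-\epsilon_r}$
into $W^{n_1}Y^{\epsilon_1}$.

Choose an interior point $z_i$ of $W^iY^+$ for $i=1,2,3$. The maps that send each $z_i$ into $W^iY^+$ form a
neighbourhood of the identity. This neighbourhood does not contain $w$, since $w$ sends at least two of the $z_i$
into the same set $W^{n_1}Y^{\epsilon_1}$. Nor does it contain $W^m$ with $m\neq0$.
\end{proof}

\section{Powers of a map close to a Heisenberg translation}

In this section we show that vertical and non-vertical translations behave quite differently under perturbation.
We begin with a fact common to both.

\begin{lemma}\label{lem-rank-one}
Suppose that $C_k\to C$, where $C$ is a non-trivial unipotent map with fixed point $p$, and that
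$\|C_k^{n_k}\|\to\infty$. Let $\z_k\to\z$ be non-zero null vectors with $z\neq p$. Then $C_k^{n_k}(z_k)\to p$.
If $p\neq\infty$ then also $|\langle\z_k,C_k^{n_k}\q\rangle|\to\infty$.
\end{lemma}

\begin{proof}
We may pass to subsequences. By the Cartan decomposition, $C_k^{n_k}=U_k\,{\rm diag}(r_k,1,1/r_k)\,U_k'$, where
$r_k=\|C_k^{n_k}\|$ and $U_k,U_k'\in\U(2,1)\cap\U(3)$. So we may assume that $C_k^{n_k}/r_k$ converges to a map
$\z\mapsto\langle\z,{\bf b}\rangle{\bf a}$, where ${\bf a}$ and ${\bf b}$ are non-zero null vectors. This map
commutes with $C$, so $C$ preserves its image and its kernel. Hence ${\bf a}$ and ${\bf b}$ are both lifts of $p$.
Both statements follow.
\end{proof}

\subsection{Non-vertical translations}

\begin{lemma}\label{lem-growth}
Suppose that $C_k\to C$, where $C$ is a non-vertical unipotent map and no $C_k$ is elliptic. Then there is $c>0$
so that $\|C_k^n\|\ge c|n|$ for all $n\in\Z$ and all large $k$.
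\end{lemma}

\begin{proof}
Choose lifts of the $C_k$ with eigenvalues $e^{\pm\ell_k}$ and $\mu_k$, converging to the unipotent lift of $C$.
Then $\mu_k\to1$. The Cayley--Hamilton theorem gives $(C_k+C_k^{-1}-2\cosh\ell_k)(C_k-\mu_k)=0$. Therefore
$$
(C_k^n-C_k^{-n})(C_k-\mu_k)=\frac{\sinh(n\ell_k)}{\sinh(\ell_k)}\,(C_k-C_k^{-1})(C_k-\mu_k),
$$
where the fraction means $n$ if $\ell_k=0$. The fraction has modulus at least $|n|$, and the matrix it multiplies
converges to $(1+C^{-1})(C-1)^2\neq0$. The left hand side has norm at most $2\|C_k^n\|\,\|C_k-\mu_k\|$.
\end{proof}

\subsection{Vertical translations}

Near a vertical translation, large powers can return to a compact set. We will use the following precise form of
geometric convergence.

\begin{definition}\label{def-approx}
Let $W,Z\in{\mathfrak N}$ generate a group isomorphic to $\Z^2$. Let $W_k\in G$ and let $N_k$ be integers. We say
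that $(W_k,N_k)$ \emph{approximates} $(W,Z)$ if
\begin{enumerate}
\item[(i)] $W_k\to W$ and $W_k^{N_k}\to Z$;
\item[(ii)] for each $R$ there is an $R'$ so that, for large $k$, every integer $n$ with $\|W_k^n\|\le R$ has the
form $jN_k+m$ with $j,m\in\Z$ and $|j|,|m|\le R'$.
\end{enumerate}
\end{definition}

Given $M>0$, $t>0$ and $\zeta\in\C\setminus\{0\}$, put $\delta=\pi/(tM)$ and
$$
K=i\begin{pmatrix}\delta&0&1\\0&0&0\\ \delta^2&0&\delta\end{pmatrix},\qquad
Q=\begin{pmatrix}0&-\sqrt2\bar\zeta&0\\-\sqrt2\delta\zeta&i\kappa&\sqrt2\zeta\\0&\sqrt2\delta\bar\zeta&0\end{pmatrix},
$$
where $\kappa$ is either $0$ or $4|\zeta|\sqrt\delta$. These matrices lie in the Lie algebra of $\U(2,1)$ and
satisfy $KQ=QK=0$. Define
\begin{equation}\label{eq-W}
W(M,t,\zeta)=\exp\bigl(tK+Q/M\bigr).
\end{equation}

\begin{lemma}\label{lem-family}
The map $W(M,t,\zeta)$ is loxodromic if $\kappa=0$ and parabolic if $\kappa=4|\zeta|\sqrt\delta$. Let $\sigma\in\R$,
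and suppose that $t_k\to t>0$, $\zeta_k\to\zeta\neq0$ and $N_k\to\infty$. With either choice of $\kappa$, put
$W_k=W(N_k-\sigma,t_k,\zeta_k)$. Then $(W_k,N_k)$ approximates $\bigl(T_{(0,t)},\,T_{(\zeta,\sigma t)}\bigr)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane spanned by ${\bf e}=(0,1,0)^t$ and ${\bf f}=(1,0,-\delta)^t$. Then $K$ vanishes on $\Pi$,
and
$$
Q{\bf e}=i\kappa{\bf e}-\sqrt2\bar\zeta\,{\bf f},\qquad Q{\bf f}=-2\sqrt2\delta\zeta\,{\bf e}.
$$
So $Q$ has eigenvalues $i\kappa/2\pm\ell$ on $\Pi$, where $\ell^2=4\delta|\zeta|^2-\kappa^2/4$. If $\kappa=0$ then
$\ell>0$. Otherwise $\ell=0$ and $Q$ is not diagonalisable on $\Pi$. This proves the first statement.

Since $K^2=2i\delta K$, we have
\begin{equation}\label{eq-expK}
\exp(sK)=1+\frac{e^{2i\delta s}-1}{2i\delta}\,K .
\end{equation}
In particular $\exp(MtK)=1$. Hence, for all integers $n$ and $j$,
\begin{equation}\label{eq-power}
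W(M,t,\zeta)^n=\exp\bigl((n-jM)tK\bigr)\,\exp(nQ/M).
\end{equation}
Now put $M=N_k-\sigma$ and let $k\to\infty$, dropping $k$ from the other notation. Then $\delta$ and $\kappa$ tend
to $0$, so $K$ and $Q$ converge, with $\exp(sK)\to T_{(0,s)}$ and $\exp(Q)\to T_{(\zeta,0)}$. Taking $(n,j)=(1,0)$
and $(n,j)=(N_k,1)$ in \eqref{eq-power} gives (i).

For (ii), suppose that $\|W_k^n\|\le R$. We have $W_k^n{\bf e}=\exp(nQ/M){\bf e}$, whose first entry has modulus
$$
\sqrt2\,|\zeta|\,\frac{|\sinh(n\ell/M)|}{\ell}\ \ge\ \sqrt2\,|\zeta|\,\frac{|n|}{M},
$$
with the left hand side read as its limit when $\ell=0$. So $n/M$ is bounded, and so is the nearest integer $j$ to
$n/M$. Thus $\exp(-nQ/M)$ is bounded, and by \eqref{eq-power} so is $\exp(sK)$, where $s=(n-jM)t$. Since
$|\delta s|\le\pi/2$, equation \eqref{eq-expK} shows that the top right entry of $\exp(sK)$ has modulus
$|\sin(\delta s)|/\delta\ge2|s|/\pi$. Hence $n-jM$ is bounded, and so is $m=n-jN_k=(n-jM)-j\sigma$.
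\end{proof}

\section{A combination theorem for approximating sequences}

We will start from a configuration of isometric spheres that are disjoint except for tangencies at unipotent fixed
points. After a perturbation, tangent spheres may overlap. The next lemma repairs them.

\begin{lemma}\label{lem-repair}
Suppose that $C_k\to C$, where $C$ is a non-trivial unipotent map not fixing $\infty$. Suppose either that $C_k=C$
for all $k$, or that $C$ is non-vertical and no $C_k$ is elliptic. Then there are sets $V_k\subset\bd$ with
$C_k(V_k)\subset V_k$ and the following property.
\begin{enumerate}
\item[$(*)$] Let $z_k\to z$. If $z\in D(C)$ then $z_k\in V_k$ for large $k$. If $z\notin E(C)$ then $z_k\notin V_k$
for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$
V_k=\Bigl\{z:\ \inf_{n\ge1}|\langle\z,C_k^n\q\rangle|<\inf_{n\le0}|\langle\z,C_k^n\q\rangle|\Bigr\}.
$$
Replacing $z$ by $C_k(z)$ changes the two ranges of $n$ to $n\ge0$ and $n\le-1$. This preserves the inequality, so
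$C_k(V_k)\subset V_k$.

Let $z$ be as in $(*)$ and choose lifts $\z_k\to\z$. By Lemma~\ref{lem-convex}, $z$ is not the fixed point of $C$.
If $|n_k|\to\infty$ then $\|C_k^{n_k}\|\to\infty$. This is clear when $C_k=C$, and otherwise follows from
Lemma~\ref{lem-growth}. So $|\langle\z_k,C_k^{n_k}\q\rangle|\to\infty$ by Lemma~\ref{lem-rank-one}. Therefore the
two infima for $\z_k$ converge to $\inf_{n\ge1}\phi_n$ and $\inf_{n\le0}\phi_n$, where
$\phi_n=|\langle\z,C^n\q\rangle|$.

Now use the convexity of $\phi_n^2$. If $z\in D(C)$ then $\phi_1<\phi_0=\inf_{n\le0}\phi_n$. If $z\notin E(C)$ then
$\phi_0<\phi_1=\inf_{n\ge1}\phi_n$. This proves $(*)$.
\end{proof}

\begin{proposition}\label{prop-comb}
Suppose that $(W_k,N_k)$ approximates $(W,Z)$, and that $B_k\to B$ where $B(\infty)\neq\infty$. Put
$L=\langle W,Z\rangle$ and $E^\pm=E(B^{\pm1})$. Suppose that there are distinct elements $X_i=Z^{j_i}W^{m_i}$ of
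$L$, for $1\le i\le r$, with the following properties.
\begin{enumerate}
\item[(a)] $XE^+\cap E^+=XE^-\cap E^-=\emptyset$ for all $X\in L\setminus\{1\}$.
\item[(b)] $XE^-\cap E^+=\emptyset$ for all $X\in L\setminus\{X_1,\dots,X_r\}$.
\item[(c)] Each $C_i=BX_i^{-1}$ is unipotent. Put $C_{i,k}=B_kW_k^{-j_iN_k-m_i}$. Either $C_{i,k}=C_i$ for all
$k$, or $C_i$ is non-vertical and no $C_{i,k}$ is elliptic.
\end{enumerate}
Then $(W_k,B_k)\in\F$ for all large $k$.
\end{proposition}

\begin{proof}
We have $D(C_i)=D(B)$, $E(C_i)=E^+$ and $E(C_i^{-1})=X_iE^-$. By Lemma~\ref{lem-convex}, $X_iE^-\cap E^+$ consists
of the fixed point $p_i$ of $C_i$. By (a), the points $p_i$ are distinct. Choose disjoint open neighbourhoods $U_i$
of them, small enough that their closures do not cover $D(B)$. Let $V_{i,k}$ be the sets given by
Lemma~\ref{lem-repair} for $C_{i,k}\to C_i$, and define
$$
Y_k^+=\Bigl(D(B)\setminus\bigcup_iU_i\Bigr)\cup\bigcup_i\bigl(V_{i,k}\cap U_i\bigr),\qquad
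Y_k^-=B_k^{-1}\bigl(\bd\setminus Y_k^+\bigr).
$$
Then $Y_k^+$ has non-empty interior, and these sets satisfy $(*)$ with $C$ replaced by $B$. It follows that every
limit of points of $Y_k^+$ lies in $E^+$, and every limit of points of $Y_k^-$ lies in $E^-$.

We claim that the hypothesis of Proposition~\ref{prop-klein} holds for large $k$. If not, then after passing to a
subsequence we can find points
$$
z_k\in W_k^{n_k}Y_k^\epsilon\cap Y_k^{\epsilon'},
$$
where either $\epsilon=\epsilon'$ and $n_k\neq0$, or $(\epsilon,\epsilon')=(-,+)$. The compact sets $E^\pm$ do not
contain the fixed point $\infty$ of $W$. So $\|W_k^{n_k}\|$ is bounded, by Lemma~\ref{lem-rank-one}. Passing to a
further subsequence, we have $n_k=jN_k+m$ with $j$ and $m$ fixed, and $z_k\to z$. Then $W_k^{n_k}\to X=Z^jW^m$ and
$z\in XE^\epsilon\cap E^{\epsilon'}$.

If $\epsilon=\epsilon'$ then (a) gives $X=1$, and so $n_k=0$, a contradiction. Otherwise (b) gives $X=X_i$ for some
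$i$. Then $z=p_i$ and $B_kW_k^{-n_k}=C_{i,k}$, so
$$
z_k\in Y_k^+,\qquad C_{i,k}(z_k)\notin Y_k^+.
$$
Both of these points tend to $p_i$, and so eventually lie in $U_i$, where $Y_k^+$ agrees with $V_{i,k}$. This
contradicts $C_{i,k}(V_{i,k})\subset V_{i,k}$.
\end{proof}

\section{Two unipotent generators}

\subsection{Two unipotent maps whose product is vertical}

In this section we put $h=3\sqrt3/2$, $\tau=1/\sqrt2$, $W=T_{(0,2h)}$ and $T=T_{(\tau,h)}$. Consider
$$
I=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},\qquad
IT=\begin{pmatrix}0&0&1\\0&-1&-1\\1&-1&1+3\omega\end{pmatrix}.
$$
Define $B_0=\bar\omega IT$, and let $A_0$ be the inverse of the complex conjugate of $B_0$. Both matrices lie in
$\SU(2,1)$ and have trace $3$. The complex conjugate of $T$ is $TW^{-1}$, and so
$$
A_0B_0=\omega W.
$$

The maps $A_0$ and $B_0$ fix the null vectors ${\bf a}=(1,\omega,\bar\omega)^t/\sqrt3$ and
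${\bf b}=(1,\bar\omega,\omega)^t/\sqrt3$ respectively. We find
$$
|\langle{\bf a},{\bf b}\rangle|=1,\qquad
\langle A_0{\bf b},{\bf b}\rangle=\langle B_0{\bf a},{\bf a}\rangle=\bar\omega-1 .
$$
Hence the pair is conjugate to \eqref{eq-A-B} with $-s_j^2+it_j=\bar\omega-1$ for $j=1,2$. In these coordinates
$$
\tr(AB)=3-4s_1s_2\cos(\theta_1-\theta_2)+(-s_1^2+it_1)(-s_2^2+it_2).
$$
Since this equals $3\omega$, we get $\theta_1=\theta_2$. Thus $(A_0,B_0)$ is conjugate to the pair $P_0$. In
particular, $A_0$ and $B_0$ are non-vertical.

\subsection{Construction of the arc}

Put $y=\sqrt{27/8}$, so that $2\tau y=h$. For $x>0$ consider the loxodromic map $W(1/x,2h,iy)$ given by
\eqref{eq-W} with $\kappa=0$. Here $\delta=\pi x/(2h)$, so this matrix extends analytically to all real $x$. Its
determinant is $e^{2\pi ix}$. We define
$$
\widetilde W_x=e^{-2\pi ix/3}\,W(1/x,2h,iy)\in\SU(2,1),\qquad \widetilde W_0=W.
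$$

We want to write $\omega\widetilde W_x$ as a product of two unipotent matrices. For $\lambda\in\C\setminus\{0\}$
and $s,v\in\R$, let
$$
g=\begin{pmatrix}0&0&1/\bar\lambda\\0&-\bar\lambda/\lambda&0\\ \lambda&0&0\end{pmatrix}T_{(s,v)}\in\SU(2,1).
$$
Then $g=IT$ when $(\lambda,s,v)=(1,\tau,h)$, and
$$
\tr(g)=-\bar\lambda/\lambda+\lambda(-s^2+iv),\qquad \tr(gW^{-1})=\tr(g)-2ih\lambda .
$$
Since $\tau\neq0$, these two traces give a local analytic diffeomorphism from a neighbourhood of $(1,\tau,h)$ to a
neighbourhood of $(3\omega,3\bar\omega)$ in $\C^2$. By the implicit function theorem there is an analytic family
$g_x$, with $g_0=IT$, satisfying
$$
\tr(g_x)=3\omega,\qquad \tr\bigl(g_x\widetilde W_x^{-1}\bigr)=3\bar\omega .
$$
Put $B_x=\bar\omega g_x$ and $A_x=\omega\widetilde W_xB_x^{-1}$. Both have trace $3$, so they are unipotent, and
$A_xB_x=\omega\widetilde W_x$.

The fixed points of $A_x$ and $B_x$ are the images of $(A_x-1)^2$ and $(B_x-1)^2$, so they vary analytically. Hence
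an analytic family of conjugations puts $(A_x,B_x)$ in the form \eqref{eq-A-B}. As $s_1$ and $s_2$ are non-zero at
$P_0$, the parameters are analytic in $x$. In the proofs below we work with the pairs before this conjugation.

\subsection{Proof of Theorem \ref{thm-arc}(1)}

Put $Z=T_{(iy,h)}$. We first check (a) and (b) of Proposition~\ref{prop-comb} for $B_0$ and
$L=\langle W,Z\rangle$. The sets $E^+$ and $E^-$ are closed Cygan balls of radius $1$, with centres $o$ and
$T^{-1}(o)$. For $X=Z^jW^m$, the group law and the identity $2\tau y=h$ give
$$
X=\bigl(ijy,\,(2m+j)h\bigr),\qquad TXT^{-1}=\bigl(ijy,\,(2m-j)h\bigr),\qquad
XT^{-1}=\bigl(ijy-\tau,\,(2m-1)h\bigr).
$$
By the triangle inequality, $XE^+\cap E^+$, $XE^-\cap E^-$ or $XE^-\cap E^+$ is empty provided the corresponding
point $(\zeta,v)$ in this list satisfies $|\zeta|^4+v^2>16$. There are three cases.
\begin{itemize}
\item If $|j|\ge2$ then $|\zeta|\ge2y>2$ for all three points.
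\item If $|j|=1$ then, for all three points, $|\zeta|\ge y$ and $v$ is an odd multiple of $h$. So
$|\zeta|^4+v^2\ge y^4+h^2=1161/64>16$.
\item If $j=0$ then $|v|\ge2h>4$, except for the first two points when $m=0$ and for the third point when
$m\in\{0,1\}$.
\end{itemize}
Thus (a) and (b) hold with $X_1=1$ and $X_2=W$. In $G$ we have $C_1=B_0$ and $C_2=A_0^{-1}$, and these maps are
non-vertical and unipotent.

Let $(A_N',B_N')$ be the point of the arc with $x=1/(N-\frac12)$, and put $W_N'=A_N'B_N'$. By
Lemma~\ref{lem-family} with $\sigma=1/2$, the sequence $(W_N',N)$ approximates $(W,Z)$. Suppose that for infinitely
many $N$ this point is not in the interior of $\RR$. As $W_N'$ is loxodromic, there is $n_0\ge N$ so that every map
$P$ close enough to $W_N'$ satisfies $\|P^n\|\ge N$ for all $|n|>n_0$. So we may choose a unipotent pair
$(A_N'',B_N'')\notin\F$, within $1/N$ of $(A_N',B_N')$, whose product $W_N''$ satisfies
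$$
\bigl\|(W_N'')^n-(W_N')^n\bigr\|\le1/N\ \hbox{ for }|n|\le n_0,\qquad
\bigl\|(W_N'')^n\bigr\|\ge N\ \hbox{ for }|n|>n_0 .
$$
Then $(W_N'',N)$ also approximates $(W,Z)$, and $B_N''\to B_0$. The maps in Proposition~\ref{prop-comb}(c) are
$B_N''$ and $(A_N'')^{-1}$, which are unipotent. Hence $(W_N'',B_N'')\in\F$ for large $N$. This means that
$(A_N'',B_N'')\in\F$, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm-arc}(2)}

Now let $x=1/N$ and put $Z=T_{(iy,0)}$. By Lemma~\ref{lem-family} with $\sigma=0$, we have $A_xB_x\to W$ and
$(A_xB_x)^N\to Z$ in $G$. The group law gives $TZT^{-1}=ZW^{-1}$. Therefore
$$
(B_xA_x)^{N+1}(A_xB_x)^{-N}=B_x(A_xB_x)^{N+1}B_x^{-1}(A_xB_x)^{-N}\longrightarrow
B_0ZWB_0^{-1}Z^{-1}=IZIZ^{-1}.
$$
Multiplying the matrices, we find
$$
\tr(IZIZ^{-1})=3-4y^2+y^4=\frac{57}{64}.
$$
This lies in $(-1,3)$, so the limit is regular elliptic by \eqref{eq-f}. Being regular elliptic is an open
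condition, and the result follows. \qed

\section{Two parabolic generators}

In this section $B$ is the vertical translation of Theorem~\ref{thm-components} and $W_t=T_{(0,t)}$. For a Cygan
isometry $A$ we have $\tr[A,B]=3+\rho_0\bigl(o,A(o)\bigr)^4$. So ${\mathcal A}_t$ is the compact set of Cygan
isometries that move $o$ a distance $\sqrt t$. We will repeatedly use the formulae
\begin{equation}\label{eq-traces}
\tr\bigl(BT_{(\zeta,v)}\bigr)=3-v-i|\zeta|^2,\qquad
\tr\bigl(BW_tT_{(\zeta,v)}^{-1}\bigr)=3-(t-v)-i|\zeta|^2 .
\end{equation}

\subsection{A sequence of free, discrete groups}

For $0\le\eta\le1/2$ put
$$
t=9-2\eta,\qquad \zeta_\eta=\bigl(3\sqrt3/2-2\sqrt3\,\eta\bigr)^{1/2},\qquad Z_\eta=T_{(\zeta_\eta,\,t/2)} .
$$
Consider the parabolic map $W(N-\frac12,t,\zeta_\eta)$ given by \eqref{eq-W}. As $N\to\infty$ it tends to $W_t$,
uniformly in $\eta$, and so its fixed point tends to $\infty$. Conjugate it, first to move its fixed point to
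$\infty$ and then by a Heisenberg dilation, to obtain a parabolic map $A_{N,\eta}\in{\mathcal A}_t$. The
conjugating maps can be chosen to tend to the identity, uniformly in $\eta$. By Lemma~\ref{lem-family}, for fixed
$\eta$ we have
\begin{equation}\label{eq-limits}
A_{N,\eta}\to W_t,\qquad A_{N,\eta}^N\to Z_\eta .
\end{equation}
Also, if $\eta_k\to0$ and $N_k\to\infty$ then $(A_{N_k,\eta_k},N_k)$ approximates $(W_9,Z_0)$.

\begin{proposition}\label{prop-inside}
There is $\eta_0>0$ so that, for each $\eta\in(0,\eta_0)$, we have $(A_{N,\eta},B)\in\F$ for all large $N$.
\end{proposition}

\begin{proof}
We first check the hypotheses of Proposition~\ref{prop-comb} for $B$ and $L=\langle W_9,Z_0\rangle$. The sets
$E^+$ and $E^-$ are closed Cygan balls of radius $1$ with centres $(0,-1)$ and $(0,1)$. The elements of $L$ are
$$
X=Z_0^jW_9^m=(j\zeta_0,v),\qquad v=\tfrac92(j+2m),
$$
and $\zeta_0>1$. If $X\neq1$ then $|j|\ge2$ or $|v|\ge9/2$, so (a) follows from the triangle inequality. Similarly,
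$XE^-\cap E^+$ is empty unless $|j|\le1$ and $|v+2|\le4$. Hence (b) holds with
$$
X_1=1,\qquad X_2=Z_0^{-1},\qquad X_3=Z_0W_9^{-1}.
$$
The corresponding maps are $C_1=B$, $C_2=BZ_0$ and $C_3=BW_9Z_0^{-1}$. By \eqref{eq-traces}, $C_2$ and $C_3$ have
trace $3\bar\omega$, so they are unipotent in $G$. They are non-vertical. Indeed, if $C_i-\bar\omega$ had rank one
then its kernel would meet the kernel of $B-1$ non-trivially. The Heisenberg translation $B^{-1}C_i$ would then have
$\bar\omega$ as an eigenvalue, which is impossible.

For $\eta>0$, equation \eqref{eq-traces} shows that $BZ_\eta$ and $BW_tZ_\eta^{-1}$ both have trace
$$
3\bar\omega+\eta\,(1+2\sqrt3\,i).
$$
Multiplying this by $\omega$ gives a number within $O(\eta)$ of $3$ with imaginary part $-\sqrt3\,\eta/2$. By
\eqref{eq-f}, the value of $f$ there is $81\eta^2+O(\eta^3)$. So both maps are loxodromic when $\eta$ is small. By
\eqref{eq-limits}, for each such $\eta$ the maps $BA_{N,\eta}^N$ and $BA_{N,\eta}^{1-N}$ are loxodromic for all
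large $N$.

Suppose that the proposition is false. Then we can choose $\eta_k\to0$ and $N_k\to\infty$ so that these two maps
are loxodromic but $(A_{N_k,\eta_k},B)\notin\F$. These two maps are $C_{2,k}$ and $C_{3,k}$, while $C_{1,k}=B$. So
(c) holds, and Proposition~\ref{prop-comb} gives a contradiction.
\end{proof}

From now on we fix $\eta\in(0,\eta_0)$, with $\eta<1/2$, and write $A_N=A_{N,\eta}$. We will prove
Theorem~\ref{thm-components} for $t=9-2\eta$.

\subsection{A barrier of elliptic maps}

Consider the bounded open subset of the Heisenberg group
$$
\Omega=\Bigl\{(\zeta,v)\ :\ 3+\frac{|\zeta|^2}{\sqrt3}<v<t-3-\frac{|\zeta|^2}{\sqrt3}\Bigr\}.
$$
It is invariant under rotations about the vertical axis, and its closure contains no power of $W_t$. It contains
$Z_\eta$, because $\zeta_\eta^2/\sqrt3=3/2-2\eta<3/2-\eta=t/2-3$.

\begin{lemma}\label{lem-barrier}
If $Z$ lies on the boundary of $\Omega$ in ${\mathfrak N}$, then $BZ$ or $BW_tZ^{-1}$ is regular elliptic.
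\end{lemma}

\begin{proof}
Write $Z=(\zeta,v)$ and $r=2|\zeta|^2/\sqrt3$. Then $0\le r\le t-6<3$, and either $v$ or $t-v$ equals $3+r/2$.
By \eqref{eq-traces}, one of the two maps has trace $r\bar\omega$. By \eqref{eq-f}, we have
$f(r\bar\omega)=(r-3)^3(r+1)<0$.
\end{proof}

This is where we use $t<9$: the two surfaces bounding $\Omega$ meet before the traces reach the cusp $3\bar\omega$
of the deltoid $f=0$.

We now thicken $\Omega$ to an open subset of $G$. Fix a complete Riemannian metric $d$ on $G$ and put
$$
{\mathcal O}=\Bigl\{P\in G\ :\ d(P,\Omega)<\min\bigl\{1,\,d(P,{\mathfrak N}\setminus\Omega)\bigr\}\Bigr\}.
$$
Then ${\mathcal O}$ is open and has compact closure. Moreover ${\mathcal O}\cap{\mathfrak N}=\Omega$ and
$\overline{\mathcal O}\cap{\mathfrak N}=\overline\Omega$. In particular, $\overline{\mathcal O}$ contains no power
of $W_t$.

\begin{lemma}\label{lem-trapped}
Let $(A_k',B_k')\in\F$, and suppose that $(A_k')^{n_k}\to Z\in\overline{\mathcal O}$. Suppose that either
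\begin{enumerate}
\item[(i)] $(A_k',B_k')\to(W_t,B)$, or
\item[(ii)] $A_k'\in{\mathcal A}_t$, $B_k'=B$ and $n_k\to\infty$.
\end{enumerate}
Then $Z\in\Omega$. In particular, $Z$ is not on the boundary of ${\mathcal O}$.
\end{lemma}

\begin{proof}
In case (i) we have $|n_k|\to\infty$, since $Z$ is not a power of $W_t$. In both cases we may assume that
$A_k'\to A\in{\mathcal A}_t$. Then $A$ and $Z$ commute. Also $Z$ is a Cygan isometry: in case (i) it commutes with
$W_t$, and in case (ii) it is a limit of Cygan isometries.

We claim that $A$ and $Z$ lie in ${\mathfrak N}$. If one of them does not, then both preserve its invariant
vertical line, and so they lie in a subgroup $\U(1)\times\R$. This group has no discrete subgroup isomorphic to
$\Z^2$. So there is $(j,m)\neq(0,0)$ for which $Z^jA^m$ and $BZ^jA^mB^{-1}$ both lie in a Zassenhaus neighbourhood.
For large $k$ the same is true of $(A_k')^{jn_k+m}$ and its conjugate by $B_k'$. These two maps therefore generate
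a nilpotent group. But $jn_k+m\neq0$ for large $k$, so they generate a free group of rank two. This proves the
claim.

No $A_k'$ is elliptic, and $(A_k')^{n_k}$ is bounded. So $A$ is vertical by Lemma~\ref{lem-growth}, which means that
$A=W_t^{\pm1}$. Also $Z\in\overline\Omega$. If $Z$ were on the boundary of $\Omega$ then, by
Lemma~\ref{lem-barrier}, either $B_k'(A_k')^{n_k}$ or $B_k'(A_k')^{\pm1-n_k}$ would be regular elliptic for large
$k$. This is impossible, since $(A_k',B_k')\in\F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-components}(1)}

Let ${\mathcal D}=\{A\in{\mathcal A}_t:(A,B)\in\F\}$. The boundary of ${\mathcal O}$ is compact. So, by
Lemma~\ref{lem-trapped}(ii), for all large $n$ there is no $A\in{\mathcal D}$ with $A^n$ on this boundary. For such
$n$ the set
$$
{\mathcal D}_n=\{A\in{\mathcal D}:A^n\in{\mathcal O}\}
$$
is both open and closed in ${\mathcal D}$. By Proposition~\ref{prop-inside} and \eqref{eq-limits}, we have
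$A_n\in{\mathcal D}_n$ for large $n$. On the other hand, for fixed $n$ we have
$A_N^n\to W_t^n\notin\overline{\mathcal O}$ as $N\to\infty$. So $A_N\notin{\mathcal D}_n$ when $N$ is large compared
with $n$. Hence the $A_N$ lie in infinitely many different components of ${\mathcal D}$. The rotation group is
connected, so passing to the annulus does not identify different components. \qed

\subsection{Proof of Theorem \ref{thm-components}(2)}

By Lemma~\ref{lem-trapped}(i), there is an open neighbourhood ${\mathcal V}$ of $(W_t,B)$ in $\F$ such that, for
$(A',B')\in{\mathcal V}$, no power of $A'$ lies on the boundary of ${\mathcal O}$. Therefore each set
$$
{\mathcal V}_n=\{(A',B')\in{\mathcal V}:(A')^n\in{\mathcal O}\}
$$
is open and closed in ${\mathcal V}$. None of these sets contains $(W_t,B)$. But for large $N$ the pair $(A_N,B)$
lies in ${\mathcal V}_N$, and these pairs converge to $(W_t,B)$. So no connected subset of ${\mathcal V}$ is a
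neighbourhood of $(W_t,B)$ in $\F$. All of $A_N$, $W_t$ and $B$ are parabolic, so the same argument applies to the
set of parabolic pairs in $\F$.

Finally we pass to conjugacy classes. The quotient map is open. So it is enough to show that, after shrinking
${\mathcal V}$, conjugate pairs in ${\mathcal V}$ belong to the same sets ${\mathcal V}_n$. If not, there are pairs
$(A_k',B_k')\in\F$ and maps $P_k\in G$ so that both $(A_k',B_k')$ and its conjugate by $P_k$ tend to $(W_t,B)$, while
$$
(A_k')^{n_k}\in{\mathcal O},\qquad P_k(A_k')^{n_k}P_k^{-1}\notin{\mathcal O}.
$$
The $P_k$ are bounded. Otherwise, as in Lemma~\ref{lem-rank-one}, a subsequence of $P_k/\|P_k\|$ would converge to a
map of rank one whose image is a null line fixed by both $W_t$ and $B$. So we may assume that $P_k\to P$ and
$(A_k')^{n_k}\to Z$. The map $P$ commutes with $W_t$ and $B$, so it is a rotation about the vertical axis. By
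Lemma~\ref{lem-trapped}(i) we have $Z\in\Omega$. Hence $PZP^{-1}\in\Omega\subset{\mathcal O}$. As ${\mathcal O}$ is
open, this is a contradiction. \qed

\end{document}
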